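# Superfluid fraction, first sound and second sound of the unitary Fermi gas from zero temperature to $T_c$: a controlled expansion near four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the two-fluid thermodynamics of the unitary Fermi gas in the whole superfluid phase as an expansion in $\epsilon=4-d$, without empirical input. At leading order the system is an ideal gas of bosonic and fermionic excitations, whose temperature-dependent spectra we give in closed form. We show that Landau's normal density, divided by its value at $T_c$, gives the superfluid fraction through next-to-leading order, uniformly in temperature. We obtain the velocities of first and second sound at all temperatures, and the first corrections to their temperature dependence at fixed $T/T_c$. Finally, we sum the logarithms that lead to XY critical behavior. The errors are controlled for small $\epsilon$, while $d=3$ remains an extrapolation.

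## I. Introduction

A two-component Fermi gas is unitary when the scattering length is much larger, and the interaction range much smaller, than the distance between particles. It is superfluid below $T_c\simeq0.167\,T_F$ [1], and its superfluid fraction and second sound have been measured [2]. Salasnich [3] computed these quantities from an ideal gas of collective and single-particle excitations, with zero-temperature spectra fitted to Monte Carlo data. His superfluid fraction vanishes at $0.34\,T_F$, although his free energy has no transition. Bighin, Cappellaro and Salasnich [4] included the mixing of the two sounds, again with fixed spectra. Pair-fluctuation theories [5] are microscopic, but have no small parameter at unitarity. Controlled two-fluid calculations exist on the weak-coupling side of the crossover [6].

At unitarity a small parameter is provided by the dimension $d=4-\epsilon$ [7]. With it Nishida [8] obtained the thermodynamics for $T\ll T_c$ at leading order, the leading gap equation at fixed chemical potential, and the thermodynamics for $T\ge T_c$ at next-to-leading order. He did not calculate the superfluid density or the two-fluid sound velocities, and he left the critical logarithms unsummed.

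In this paper we calculate these quantities from $T=0$ to $T_c$. The main results are Eq. (16) for the superfluid fraction, Eqs. (25), (27) and (28) for the sound velocities, and Eqs. (20) and (29) for the critical region. To our knowledge they are the first results for these quantities at unitarity that cover the superfluid phase with a parametrically small error. They are asymptotic expansions, based on the diagrammatic power counting of Refs. [7,8].

## II. Collective and single-particle excitations at finite temperature

We set $\hbar=m=k_B=1$ and define

$$t=T/T_c,\qquad \ell=\ln(1/\epsilon),\qquad a=1/4\pi^2,\qquad \int_p=\int\frac{d^dp}{(2\pi)^d}.$$

In four dimensions $\int_pF(p^2/2)=a\int_0^\infty xF(x)\,dx$, and the Fermi energy is given by $n=a\varepsilon_F^2$. Except in Secs. IV B and V C we assume $1-t\ge\epsilon^p$, with $p$ arbitrary but fixed.

In dimensional regularization the action at unitarity is

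$$S=\int d\tau\,d^dx\Big[\sum_\sigma\bar\psi_\sigma\Big(\partial_\tau-\frac{\nabla^2}{2}-\mu\Big)\psi_\sigma-\Delta\bar\psi_\uparrow\bar\psi_\downarrow-\bar\Delta\psi_\downarrow\psi_\uparrow\Big].\tag{1}$$

Integrating out the fermions gives an action for the pair field $\Delta$, whose vertices are fermion loops. Only the two-point loop has a pole at $d=4$. The pole comes from its vacuum part,

$$-\int_p\frac1{p^2+y}=-\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}\,y^{d/2-1}=Zy+O(1),\qquad Z=\frac a{2\epsilon},\tag{2}$$

where $y=q^2/4-i\nu-2\mu$.

The power counting [7,8] is as follows. Let $\Lambda=\max(\Delta,T)$ and $\mu=O(\epsilon\Lambda)$. The pole term is the free action of a pair of mass 2. Each pair propagator carries $1/Z=O(\epsilon)$, and all other vertices are $O(1)$. The fermion loop and the free pair loop are therefore of leading order, and every other diagram has at least one more factor $\epsilon$. We suppress a dimensional factor $\Lambda^{-\epsilon/2}$. We shall find $\sqrt\epsilon\,\varepsilon_F\lesssim\Lambda\lesssim\varepsilon_F$, so in Fermi units this factor is $1+O(\epsilon\ell)$.

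For uniform $\Delta$ the fermion loop gives the grand potential density

$$\Omega_F=-\int_p\Big[E_p-\xi_p+2T\ln(1+e^{-E_p/T})\Big]=U(\Delta^2)-2Z\mu\Delta^2+O(\epsilon\Lambda^3),\tag{3}$$

with $\xi_p=p^2/2-\mu$ and $E_p^2=\xi_p^2+\Delta^2$. Here $U$ is the value at $\mu=0$ and $d=4$. Using $x\,dx=E\,dE$ and dropping power divergences, we find

$$U=\frac{a\Delta^3}{3}-2aT\int_\Delta^\infty E\ln(1+e^{-E/T})\,dE .\tag{4}$$

Its derivatives with respect to $\Delta^2$ are elementary:

$$U'=aT\ln\Big(2\cosh\frac{\Delta}{2T}\Big),\qquad U''=\frac a{4\Delta}\tanh\frac\Delta{2T}.\tag{5}$$

Stationarity of Eq. (3) gives

$$\mu=\epsilon T\ln\Big(2\cosh\frac\Delta{2T}\Big)\,[1+O(\epsilon)].\tag{6}$$

This is the closed form of the gap equation solved numerically in Ref. [8], and it confirms that $\mu=O(\epsilon\Lambda)$.

Pair modes with $q^2\ll\Lambda$, which we call soft, need a resummation because their mass terms cannot be treated as small. Their action is

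$$S_{\rm soft}=\int d\tau\,d^dx\Big[Z\bar\Delta\Big(\partial_\tau-\frac{\nabla^2}4-2\mu\Big)\Delta+U(|\Delta|^2)\Big].\tag{7}$$

The other modes correct its coefficients at relative order $\epsilon$. For $T\gtrsim\Delta$ only the static Matsubara mode is soft. Linearizing Eq. (7) about its minimum gives $\omega^2=(q^2/4)(q^2/4+2M)$, with $M=\Delta^2U''/Z$. The two spectra are thus

$$\varepsilon_{sp}(p)=\sqrt{\frac{p^4}4+\Delta^2},\qquad \varepsilon_{col}(q)=\sqrt{c_0^2q^2+\frac{q^4}{16}},\qquad c_0^2=\frac M2=\frac{\epsilon\Delta}4\tanh\frac\Delta{2T}.\tag{8}$$

At $T=0$ they reduce to those of Ref. [8]. The quartic term corresponds to the gradient parameter $\lambda=1/4$, the value fitted in Ref. [3].

Equation (7) describes a Bose gas with coupling $U''/Z^2=O(\epsilon^2/\Lambda)$. Each further soft loop costs at most $\epsilon^2L$, where $L=\ln(2+T/M)=O(\ell)$. We shall also use the bound $M\le\epsilon\Delta^2/4T$.

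## III. Thermodynamics at fixed density

Let $n_c(T)$ be the critical density at temperature $T$. Scale invariance gives exactly

$$n_c(T)=n\,t^{d/2}.\tag{9}$$

At leading order $n_c$ is the density of free fermions and free pairs at $\mu=0$:

$$n_c=\Big(\frac{\pi^2}6+\frac{4\pi^2}3\Big)aT^2=\frac{3\pi^2}{2}aT^2.$$

Hence $T_c/\varepsilon_F=\sqrt{2/3\pi^2}=0.260$. The next term is $-0.0112\,\epsilon$ [8].

In the superfluid phase the pole term contributes $2Z\Delta^2=a\Delta^2/\epsilon$ to $n=-\partial\Omega/\partial\mu$. The rest of $n$ is $O(\Lambda^2)$, and equals $n_c(T)$ at the transition. We claim that it differs from $n_c(T)$ by $O(\Delta^2)$.

For $T\lesssim\Delta$ this is clear, since both quantities are $O(\Delta^2)$. For $T\gg\Delta$ the dependence on $\Delta$ enters in three ways:

1. The fermion propagators are analytic in $\Delta^2/T^2$, because their Matsubara frequencies are at least $\pi T$.
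2. The chemical potential moves from its critical value $\mu_c$ by $O(\epsilon\Delta^2/T)$, according to Eq. (6).
3. The soft modes depend on $M$. An insertion of $M$ produces $MT\int_q(q^2/4)^{-2}$, which is logarithmic and is cut off at $q^2\sim M$. Its size is $O(TML)=O(\epsilon\Delta^2L)$.

Each effect is at most $O(\Delta^2)$. Therefore $n-n_c=(a\Delta^2/\epsilon)[1+O(\epsilon\ell)]$, or

$$\Delta^2=\epsilon\,\varepsilon_F^2(1-t^2),\qquad \frac{\Delta^2}{T^2}=\frac{3\pi^2\epsilon}2\Big(\frac1{t^2}-1\Big).\tag{10}$$

Equations (8) and (10) fix both spectra without free parameters.

The pressure is

$$P=\frac{a\mu\Delta^2}\epsilon-U(\Delta^2)-T\int_q\ln\big(1-e^{-\varepsilon_{col}/T}\big).\tag{11}$$

The Helmholtz free energy density is $\mu n-P$, and the energy density is $(d/2)P$. At $T=0$ we recover the Bertsch parameter $\xi=\epsilon^{3/2}/2$ [7].

By stationarity, the entropy density $s$ is the derivative of Eq. (11) with respect to $T$ at fixed $\Delta$ and $\mu$. The explicit $T$ dependence of $M$ contributes only at relative order $\epsilon$. Thus $s$ is the ideal-gas entropy of the spectra (8).

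Since $T\,d\Delta^2/dT=O(\epsilon T^2)$, the heat capacity per unit volume at fixed density, $c_v$, also has its ideal-gas form. From Eqs. (6) and (10), the compressibility is

$$\kappa\equiv\Big(\frac{\partial n}{\partial\mu}\Big)_T=\frac{4Z^2}{U''}.\tag{12}$$

The relative error of $P$, $s$, $c_v$ and $\kappa$ is $O(\epsilon\ell)$. This remains true for $s$ and $c_v$ when $T\ll\Delta$. The fermions are then frozen out, and all thermally excited modes are described by the weakly coupled action (7). We keep $d$ in the integrals over $q$, so that the phonon exponents are exact as $T\to0$.

## IV. Superfluid fraction

### A. Next-to-leading order at all temperatures

Keep the condensate at rest and add $-\mathbf w\cdot\hat{\mathbf P}$ to the Hamiltonian, where $\hat{\mathbf P}$ is the total momentum. The normal density is $n_n=\partial^2P/\partial w^2$ at $w=0$, and $n_s=n-n_n$.

The velocity $\mathbf w$ shifts every Matsubara frequency by a Doppler term. The change of $\Delta$ is $O(w^2)$ and drops out by stationarity. The two leading loops then give Landau's expression

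$$R(T)=-\frac2d\int_pp^2f_F'(\varepsilon_{sp})-\frac1d\int_qq^2f_B'(\varepsilon_{col}),\tag{13}$$

where $f_F$ and $f_B$ are the Fermi and Bose functions. We write

$$n_n=R+\delta n_n .\tag{14}$$

The remainder $\delta n_n$ contains the $\mu$ dependence of the fermion loop and all further diagrams. Each of these carries a factor $\epsilon$, so $n_n=R\,[1+O(\epsilon\ell)]$.

One more order can be obtained without calculating $\delta n_n$. We compare the superfluid with the critical gas at the same temperature. In the latter $\Delta=M=0$, and Galilean invariance gives exactly $n_n=n_c(T)$. Its Landau integral is

$$R_0(T)=R(T_c)\,t^{d/2}=n_c(T)\,[1+O(\epsilon)].$$

For $T\lesssim\Delta$ the remainders of both systems are $O(\epsilon T^2)=O(\epsilon\Delta^2)$. For $T\gg\Delta$ the three estimates of Sec. III apply to $\delta n_n$ with one more factor $\epsilon$, because the leading soft loop is already included in $R$. In both cases the two remainders differ by $O(\epsilon\Delta^2)$. Hence

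$$n_n-n_c=R-R_0+O(\epsilon\Delta^2).\tag{15}$$

The same estimates give $R-R_0=O(\Delta^2)$. Multiplying this difference by $n_c/R_0$ therefore costs only $O(\epsilon\Delta^2)$. Evaluating it with the leading-order gap (10) costs $O(\epsilon\ell\Delta^2)$. Dividing by $n$ and using Eq. (9), we obtain

$$\boxed{\ \frac{n_s}n=1-\frac{R(T)}{R(T_c)}+O\big(\epsilon^2\ell\,(1-t^2)\big)\ }\tag{16}$$

with the spectra (8) and (10) in $R$.

Equation (16) gives $n_s$ through next-to-leading order and $n_n$ at leading order, both uniformly down to $T=0$. It contains the phonon law $n_n=Ts/c_0^2$, and it vanishes at the true transition. All $O(\epsilon)$ interactions between the excitations have been absorbed into $T_c$.

At fixed $t$ we have $\Delta^2/T^2=O(\epsilon)$, and the formula simplifies. The fermionic part of $R$ is $-a\int_0^\infty x^2f_F'(\sqrt{x^2+\Delta^2})\,dx$. Its term of order $\Delta^2$ is

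$$-\frac{a\Delta^2}2\int_0^\infty xf_F''\,dx=-\frac{a\Delta^2}4=-\frac\epsilon4(n-n_c).$$

The bosonic part changes only at order $\epsilon^2\ell$. Therefore

$$\frac{n_s}n=\Big(1+\frac\epsilon4\Big)\big(1-t^{d/2}\big)\,[1+O(\epsilon^2\ell)].\tag{17}$$

Outside the critical region the slope near $T_c$ is $(d/2)(1+\epsilon/4)=2+O(\epsilon^2)$. The first-order corrections cancel, so the slope equals its weak-coupling BCS value through next-to-leading order.

### B. Critical region

Very close to $T_c$ the soft loops must be summed. The static part of Eq. (7) is

$$\frac1T\int d^dx\Big[\frac Z4|\nabla\Delta|^2+r|\Delta|^2+\frac b2|\Delta|^4\Big],\qquad r=-2Z(\mu-\mu_c),\qquad b=\frac a{8T}.$$

The substitution $\Delta=\sqrt{2T/Z}\,(\phi_1+i\phi_2)$ turns it into the O(2) model with interaction $u(\phi^2)^2/4!$, where $u=48bT/Z^2$. At the momentum scale $\sqrt T$ the dimensionless coupling is $g=u/16\pi^2=6\epsilon^2$.

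We use the standard trajectory method [9]. When the scale is lowered by $e^{-l}$, the one-loop flows are

$$\frac{dg}{dl}=\epsilon g-\frac{10}3g^2,\qquad \frac{d\ln b}{dl}=-\frac{10}3g,\qquad \frac{d\ln r}{dl}=-\frac43g,\qquad \frac{df}{dl}=-\frac{g\,r^2}{3b}.\tag{18}$$

Here $f$ is the singular free energy density of the eliminated modes. The stiffness $Z$ does not flow at this order. With $Q=1+20\epsilon(e^{\epsilon l}-1)$, the solution is

$$b(l)=\frac bQ,\qquad r(l)=\frac r{Q^{2/5}},\qquad f=-\frac{r^2}{2b}\big(Q^{1/5}-1\big).$$

We stop the flow at $e^{2l}=T/M$, where $M=|r(l)|/Z$, and use the tree approximation there. This gives $n_s=2Z|r(l)|/b(l)$ and the singular potential $-(r^2/2b)(2Q^{1/5}-1)$. We differentiate with respect to $\mu$, noting that derivatives of $Q$ are of relative order $\epsilon$. The result is

$$n_s=\frac{2Z|r|}bQ^{3/5},\qquad n-n_c=\frac{2Z|r|}b\big(2Q^{1/5}-1\big),\qquad \kappa=\frac{4Z^2}b\big(2Q^{1/5}-1\big).\tag{19}$$

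Eliminating $r$, we find

$$\frac{n_s}n=\frac{(1-t^{d/2})\,Q^{3/5}}{2Q^{1/5}-1},\qquad Q=1+20\epsilon\Big[\Big(\frac TM\Big)^{\epsilon/2}-1\Big],\qquad M=\frac{\epsilon^2\varepsilon_F^2}{4TQ}\,\frac{n_s}n .\tag{20}$$

The neglected terms are of relative order $\epsilon\ell$ and $\epsilon^2l$. Equation (20) therefore holds for $|\ln(1-t)|\ll\epsilon^{-2}$. This range includes the whole crossover, which occurs at $|\ln(1-t)|\sim\ell/\epsilon$.

There are two checks. First, expanding in $Q-1$ gives $n_s=(n-n_c)[1+2\epsilon^2\ln(T/M)]$. Independently, the soft part of Eq. (13) is $T\int_q(q^2/4+2M)^{-1}$. Its $M$ dependence is

$$-8aTM\ln(T/M)=-2\epsilon^2(n-n_c)\ln(T/M),$$

in agreement.

Second, for $Q\gg1$ we find $n_s\propto|r|^{1-3\epsilon/10}$. This is the Josephson law with the XY exponent $\nu=1/2+\epsilon/10$. At fixed density it becomes $n_s\propto(1-t)^{1-\epsilon/5}$, which is Fisher's renormalization [10] with $\alpha=\epsilon/10$.

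## V. Sound propagation

### A. Leading order at all temperatures

In the hydrodynamic limit the sound velocities $u_1\ge u_2$ solve Landau's equation [11]

$$u^4-(c_s^2+c_{20}^2)\,u^2+c_T^2c_{20}^2=0,\qquad c_T^2=\frac n\kappa,\qquad c_{20}^2=\frac{n_s}{n_n}\frac{Ts^2}{nc_v}.\tag{21}$$

Scale invariance gives $(\partial P/\partial T)_n=2c_v/d$. The adiabatic velocity $c_s$ then obeys

$$c_s^2=c_T^2+\frac{4Tc_v}{d^2n}=\Big(1+\frac2d\Big)\frac Pn.\tag{22}$$

We introduce a condensate velocity and a thermal velocity,

$$c_{\rm con}^2=\frac{n_s}\kappa,\qquad c_{\rm th}^2=\frac{Ts^2}{n_nc_v}.$$

Equations (21) and (22) are then exactly equivalent to

$$u_1u_2=c_{\rm con}c_{\rm th},\qquad (u_1-u_2)^2=(c_{\rm con}-c_{\rm th})^2+B,\tag{23}$$

where

$$B=\frac{n_n}{n_s}c_{\rm con}^2+\frac{n_n}nc_{\rm th}^2\Big[\Big(\frac{2c_v}{d\,s}\Big)^2-1\Big].\tag{24}$$

From Eqs. (10), (12) and (16), $c_{\rm con}=c_0$ at leading order. We now show that $B$ is always small.

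For $T\lesssim\Delta$ we have $n_n/n=O(\epsilon)$ and $c_v/s=O(1)$. Hence $B=O(\epsilon)(c_0^2+c_{\rm th}^2)$.

For $T\gtrsim\Delta$ we have $c_{\rm th}^2\sim T$, and the first term of Eq. (24) is $O(\epsilon^2T)$. The bracket in the second term is $O(\epsilon+\Delta^2/T^2)$, because the ideal gases with $\Delta=M=0$ have $c_v=(d/2)s$. Since $(n_n/n)\Delta^2/T^2=O(\epsilon)$, again $B=O(\epsilon)c_{\rm th}^2$.

If $c_{\rm th}\ge2c_0$, these bounds show that $B$ changes each root at relative order $\epsilon$. If $c_{\rm th}<2c_0$, then $T=O(M)$ and $n_n/n=O(\epsilon^3)$. In that case $|B|^{1/2}=O(\epsilon^{3/2})c_0$, which is negligible even where the two velocities meet. We conclude that

$$\boxed{\ u_1=\max(c_0,c_{\rm th}),\qquad u_2=\min(c_0,c_{\rm th})\ }\tag{25}$$

with uniform relative error $O(\epsilon\ell)$. Here $c_{\rm th}$ is evaluated with the ideal-gas integrals of the spectra (8).

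Three limits are elementary:

| Range | $u_1^2$ | $u_2^2$ |
|---|---|---|
| $T\ll M$ | $\epsilon^{3/2}\varepsilon_F/4$ | $u_1^2/d$ |
| $M\ll T\ll\Delta$ | $9\zeta(3)T/2\pi^2$ | $\epsilon^{3/2}\varepsilon_F/4$ |
| $\Delta\ll T$ | $11\zeta(3)T/2\pi^2$ | $\epsilon^2\varepsilon_F^2(1-t^2)/8T$ |

In the second row $s=12\zeta(3)aT^2$ and $n_n=(4\pi^2/3)aT^2$. In the third row $s=(33/2)\zeta(3)aT^2$ and $n_n=(3\pi^2/2)aT^2$. In both rows $c_v=2s$.

The two modes exchange character at $T\sim\epsilon^{3/2}\varepsilon_F$. They never touch, because

$$(u_1-u_2)^2=(c_T-c_{20})^2+\frac{4Tc_v}{d^2n}.$$

Their smallest relative separation is of order $\epsilon^{3/2}$. Such an avoided crossing is known in the dilute Bose gas [12] and on the BEC side of the crossover [13]. Here it occurs at unitarity itself.

Both simplifications of Ref. [3] fail at leading order near $d=4$. At fixed $t$ the uncoupled velocities are $c_s^2=t^2u_1^2$ and $c_{20}^2=(1-t^2)u_1^2$, whereas the true $u_2^2$ is $O(\epsilon^2)$.

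The temperature dependence of the spectra is also essential. If Eq. (8) is frozen at $T=0$, the free energy contains a term $4\zeta(2)aT^2M$ with $M\propto\epsilon^{3/2}\sqrt n$. This term is concave in $n$ and exceeds the $O(\epsilon^2)$ contribution of $U''$. The compressibility would then be negative.

### B. Next-to-leading order at fixed $T/T_c$

At fixed $t$, Eq. (6) gives $\mu-\mu_c=O(\epsilon^2T)$, with $\mu_c=\epsilon T\ln2+O(\epsilon^2)$. Thus $P$ equals the critical pressure $P_c(T)\propto T^{1+d/2}$ up to relative order $\epsilon^2$.

In terms of the enthalpy density $W=(1+d/2)P_c$, we have to the same accuracy

$$Ts=W-\mu n,\qquad Tc_v=\frac d2W,\qquad c_s^2=\frac{2W}{dn}.$$

We insert these relations in Eq. (21) and use $u_2^2=O(\epsilon^2)$. Keeping terms linear in $\mu$, we get

$$u_1^2=\frac2d\,\frac{W-2\mu n_s}{n_n},\qquad u_2^2=\frac{n_s}\kappa\Big(1-\frac{2\mu n_n}W\Big).\tag{26}$$

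At leading order $2\mu n_c/W=2\pi^2\epsilon\ln2/[11\zeta(3)]$. From Eq. (17), $n_n=n_c[1-(\epsilon/4)(t^{-2}-1)]$. The first sound velocity is therefore

$$\frac{u_1^2(T)}{u_1^2(T_c)}=t\Big[1-\epsilon\Big(\frac{2\pi^2\ln2}{11\zeta(3)}-\frac14\Big)\Big(\frac1{t^2}-1\Big)+O(\epsilon^2\ell)\Big].\tag{27}$$

The numerical coefficient is $0.785$. Nishida's critical pressure, $P_c/n\varepsilon_F=0.116+0.0188\,\epsilon$ [8], fixes the normalization:

$$u_1^2(T_c)=(0.174+0.043\,\epsilon)\,\varepsilon_F.$$

For second sound, the bracket in Eq. (26) does not depend on $t$ at this order. The compressibility has the form (12), with $2Z$ replaced by the full $-\partial r/\partial\mu$ and $U''$ by the full curvature of the potential. The omitted terms are $O(T\ell)$, compared with $\kappa\sim T/\epsilon^2$.

At $\Delta=0$ this expression is proportional to $T^{d/2-1}$, by scale invariance. Its leading dependence on $\Delta$ follows from Eq. (5):

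$$U''(\Delta^2)/U''(0)=1-\Delta^2/12T^2.$$

Using Eqs. (10) and (17), we obtain

$$\frac{u_2^2}{\varepsilon_F}=A\,t^{1-d/2}\big(1-t^{d/2}\big)\Big[1-\frac{\pi^2\epsilon}8\Big(\frac1{t^2}-1\Big)+O(\epsilon^2\ell)\Big],\qquad A=\frac\pi8\sqrt{\frac32}\,\epsilon^2\,[1+O(\epsilon)].\tag{28}$$

The constant $A$ is independent of temperature. Its $O(\epsilon)$ correction requires a two-loop sum-integral that we have not evaluated. Equation (28) thus gives the temperature dependence of $u_2$ at next-to-leading order, but its normalization only at leading order.

### C. Second sound in the critical region

Equation (19) shows that $\kappa\ge4Z^2/b$. The singular part of $c_v$ at fixed density is of order $n^2/\kappa T$, so it remains of relative order $\epsilon^2$. Equation (26) therefore continues to hold, and gives

$$u_2^2=\frac{\epsilon^2\varepsilon_F^2(1-t^2)}{8T}\,\frac{Q^{3/5}}{(2Q^{1/5}-1)^2}.\tag{29}$$

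The accuracy is that of Eq. (20). The behavior of $u_2$ crosses over from $(1-t)^{1/2}$ to $(1-t)^{1/2-\epsilon/20}$, while $u_1$ stays finite.

## VI. Conclusions

We have shown that near four dimensions Landau's gas of excitations is the leading term of a systematic expansion in the whole superfluid phase of the unitary Fermi gas. For this to hold, the fitted zero-temperature spectra must be replaced by Eqs. (8) and (10), and the two sounds must be treated as coupled. Normalizing Landau's integral at $T_c$ gains one more order in the superfluid fraction. The same theory contains the phase transition and its XY critical behavior.

We do not claim numerical accuracy in three dimensions. At $\epsilon=1$ the known expansion gives $T_c\simeq0.25\,T_F$, against the measured $0.167\,T_F$. The scale $M$ is then comparable with $T_c$, so the avoided crossing need not survive. Moreover, the initial coupling $6\epsilon^2$ exceeds its fixed-point value $3\epsilon/10$ once $\epsilon>1/20$, which signals large critical corrections.

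Our formulas are limits that a theory of the unitary superfluid, written for general $d$, has to reproduce. They also provide the four-dimensional input for an interpolation with the expansion near $d=2$, as was done for $T_c$ in Ref. [8].
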